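\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{times}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PLnfa}{\mathsf{PL}_{\mathrm{NFA}}}
\newcommand{\PLtrans}{\mathsf{PL}_{\mathrm{Trans}}}
\newcommand{\PLsum}{\mathsf{PL}_{\mathrm{Sum}}}
\newcommand{\PLneq}{\mathsf{PL}^{\neq}_{\mathrm{Sum}}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\final}{\mathsf{final}}
\newcommand{\mis}{\mathsf{mismatch}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\prefix}{\sqsubseteq}
\newcommand{\NL}{\textsc{NLogSpace}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Model Checking Pattern Logics by a Pigeonhole Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
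Filiot, Mazzocchi and Raskin determined the complexity of model checking
their pattern logics for finite automata, transducers and sum-automata.
We give a short, self-contained proof of their classification. A formula
becomes a condition on the endpoints of a walk in a weighted graph and on
the signs of its total weight, and a pigeonhole argument shows that the
walk can be taken short. All the upper bounds follow from this one fact,
without Parikh automata, Presburger arithmetic, integer programming or a
test for $k$-valuedness. For sum-automata with binary outputs and a fixed
formula that compares outputs only by disequalities, the proof gives
\NL{} in place of the original \PTime{} bound.
\end{abstract}

\section{Introduction}

\paragraph{Motivations}
Many classes of automata are characterised by a forbidden configuration
of paths. A transducer fails to be functional, for instance, when two
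accepting paths have the same input and different outputs. The pattern
logics of Filiot, Mazzocchi and Raskin~\cite{FMR18} describe such
configurations. A single model-checking theorem then supplies efficient
tests for finite ambiguity, determinisability, finite-valuedness and
other properties.

The proof in~\cite{FMR18} has several layers. A general framework of
acceptors for tuples of paths is instantiated first with finite automata
and then with Parikh automata, whose acceptance conditions are
semi-linear sets. Disequalities between sums need a further reduction, to
the $k$-valuedness problem of~\cite{FGR14}. Our aim is to replace these
layers by one elementary argument.

\paragraph{Contributions}
We prove the classification of \cite[Theorems 3, 6 and 8]{FMR18} for the
full logics, with $\varepsilon$-transitions allowed:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
logic & formula in the input & fixed formula\\
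\hline
$\PLnfa$ and $\PLtrans$ & \PSpace-complete & \NL-complete\\
$\PLsum$, unary outputs & \PSpace-complete & \NL-complete\\
$\PLsum$, binary outputs & \PSpace-complete & \NP-complete\\
$\PLneq$, unary or binary outputs & \PSpace-complete & \NL-complete\\
\hline
\end{tabular}
\end{center}
In the last column, the upper bound holds for every formula and the lower
bound for some formula. For binary outputs, the last entry is \PTime{}
in~\cite{FMR18}.

The four logics are treated together. We run the quantified paths side by
side and record the comparisons between outputs in integer counters, of
which only the final signs matter. A long walk can be shortened without
changing these signs (Lemma~\ref{lem:short}), so it remains to guess a
short walk. The last line of the table uses the same lemma: the counters
of a short walk have polynomially many bits, so a small modulus certifies
that they are not zero. Besides standard complete problems, we use only
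Savitch's theorem, Euler's criterion for walks and Chebyshev's estimate
for primes. The generic decidability theorem of~\cite{FMR18} is not
needed, and we recover it in Section~\ref{sec:ext}.

\paragraph{Related works}
Searching a product with counters on the fly is the plan of~\cite{FMR18},
and of work on path queries~\cite{FL15,MOW21}. Locating a mismatch with
counters goes back to Gurari and Ibarra~\cite{GI83}. Bounds like that of
Lemma~\ref{lem:short} are known, and are usually derived from small
solutions of integer programs or from normal forms for Parikh
images~\cite{GI81,KT10,BFGHM15}. Our proof of the lemma combines the
removal of cycles, as in Rackoff~\cite{Rac78}, with a pigeonhole argument
along a line segment, in the manner of Pottier~\cite{Pot91}. We apply the
latter directly to cycles and signs, so that no linear system has to be
set up. Certifying a walk by its edge counts~\cite{SSMH04} and
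fingerprinting modulo a small prime~\cite{KR87} are standard, as are the
reductions for the lower bounds. What we contribute is the shorter route.
Theorem numbers and comparisons refer to the arXiv version
of~\cite{FMR18}. We have not examined the proofs of the journal
version~\cite{FMR20}, and claim no priority over it for the \NL{} bound.

\section{Automata with Outputs and Pattern Logics}

We recall the setting of~\cite{FMR18}. Let $\Lambda$ be a finite
non-empty input alphabet.

\begin{definition}[Automata with outputs]
An \emph{automaton with outputs} in a monoid $D$ is a tuple
$A=\langle Q,I,F,\Delta,\gamma\rangle$, with a finite set $Q$ of states,
initial and final states $I,F\subseteq Q$, transitions
$\Delta\subseteq Q\times(\Lambda\cup\{\varepsilon\})\times Q$ and outputs
$\gamma\colon\Delta\to D$. It is a \emph{finite automaton} if $D$ is
trivial, a \emph{transducer} if $D$ is a free monoid $\Gamma^*$, and a
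\emph{sum-automaton} if $D=(\Z,+,0)$.
\end{definition}

We write a \emph{path} as $\delta_1\cdots\delta_k\,q$, that is, as
$k\geq0$ consecutive transitions followed by the state where it ends. Its
input is the concatenation of the labels of the $\delta_j$, and its
output is the product of the $\gamma(\delta_j)$ in $D$. The notation
$\pi\colon p\xrightarrow{u\mid v}q$ says that $\pi$ goes from $p$ to $q$
with input $u$ and output $v$.

\begin{definition}[Pattern logics]
A \emph{pattern formula} has the form
\[
\varphi\;=\;\exists\pi_1\colon p_1\xrightarrow{u_1\mid v_1}q_1,\ \dots,\
\exists\pi_n\colon p_n\xrightarrow{u_n\mid v_n}q_n,\ \C ,
\]
where the $\pi_i$ are distinct and $\C$ is a Boolean combination of atoms
over the quantified variables. The atoms of $\PLnfa$ are
\[
\init(q),\quad \final(q),\quad q=q',\quad \pi=\pi',\quad
u\prefix u',\quad |u|\leq|u'|,\quad u\in L .
\]
The other logics add atoms on \emph{terms} $t,t'$, which are possibly
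empty products of output variables:
\begin{itemize}
\item $\PLtrans$, for transducers, adds $t\in L$, $|t|\leq|t'|$ and
      $t\not\prefix t'$;
\item $\PLsum$, for sum-automata, adds $t\leq t'$;
\item $\PLneq$, for sum-automata, adds $t\neq t'$.
\end{itemize}
Here $\prefix$ is the prefix order and each $L$ is a regular language
given by an NFA. The atoms $t\not\prefix t'$ and $t\neq t'$ must occur
\emph{positively}, that is, under an even number of negations. Variables
other than the $\pi_i$ may be repeated among the quantifiers, except that
the $v_i$ are distinct in $\PLtrans$ and $\PLneq$.
\end{definition}

The \emph{model-checking problem} asks whether $A\models\varphi$, meaning
that some valuation by paths of $A$ matches the quantifiers and satisfies
$\C$. We write $|A|\geq2$ and $|\varphi|$ for the lengths of the
encodings, the NFAs being part of $\varphi$. Let $W\geq1$ be the least
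bound on the lengths of the words $\gamma(\delta)$, or on the absolute
values of the integers $\gamma(\delta)$. Then $\log W\leq|A|$ always, and
$W\leq|A|$ unless $A$ is a sum-automaton with outputs in binary.

\section{Model-Checking Problem}\label{sec:mc}

Fix $A$ and a formula $\varphi$ of one of the four logics. We first
rewrite $\varphi$ in two ways. A variable repeated among the quantifiers
is renamed, and the equality is added to $\C$ as $q=q'$, as
$u\prefix u'\wedge u'\prefix u$, or, in $\PLsum$, as
$v\leq v'\wedge v'\leq v$. A valuation is now just an $n$-tuple of paths.
Next, $t\not\prefix t'$ is replaced by
$\neg(|t|\leq|t'|)\vee\mis(t,t')$, where the new atom $\mis(t,t')$ says
that $t$ and $t'$ carry different letters at some common position. The
new atoms occur positively.

\paragraph{Running the paths together}
We define a graph $S$ with vertex set $(\Delta\cup Q)^n$. Component $i$
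of a vertex $x$ holds the next transition of $\pi_i$, or its last state
if no transition is left. If some components hold
$\varepsilon$-transitions, exactly those are \emph{active}. Otherwise all
components holding a transition are active. An edge, or \emph{step},
leaves a vertex $x\notin Q^n$ by keeping the inactive components and
replacing each active $x_i$ either by its target state or by a transition
leaving that state. For a step $e$ from $x$, let $a_i(e)$ and $o_i(e)$ be
the input and output of $x_i$ if $i$ is active, and $\varepsilon$ and the
neutral element otherwise.

A walk of $S$ is \emph{complete} if it ends in $Q^n$. It then describes
$n$ paths: $\pi_i$ lists the transitions that component $i$ holds when it
is active, followed by its last state. The words $a_i(e)$ along the walk
multiply to $u_i$, and the values $o_i(e)$ to $v_i$. Every $n$-tuple of
paths is described by a complete walk: start at the beginning of each
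path and keep advancing the active components.

\begin{lemma}\label{lem:local}
The paths described by a complete walk satisfy:
\begin{enumerate}
\item $\pi_i=\pi_j$ iff $x_i=x_j$ at every vertex $x$ of the walk;
\item $|u_i|\leq|u_j|$ iff $a_j(e)\neq\varepsilon$ at every step with
      $a_i(e)\neq\varepsilon$;
\item $u_i\prefix u_j$ iff $a_j(e)=a_i(e)$ at every step with
      $a_i(e)\neq\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Components with equal contents are active together, which gives the first
item. A step that reads a letter on some path reads one on every
unfinished path. So the $h$th such step reads the $h$th letter of each
$u_i$ with $|u_i|\geq h$, and nothing on the other paths. This gives the
other two items.\qed
\end{proof}

\paragraph{Evaluating the atoms}
We extend $S$ to a multigraph $G$ by adding memory to the vertices and
weights in $\Z^d$ to the edges. A \emph{counter} is a coordinate of the
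total weight of a walk; we add a dummy one if needed so that $d\geq1$.
Each atom gets its own memory, and a rule for \emph{reading} its value at
the end of a complete walk.
\begin{enumerate}
\item Atoms on states are read from the first and last vertices.

\item For $\pi_i=\pi_j$, $|u_i|\leq|u_j|$ and $u_i\prefix u_j$, one bit
records whether the condition of Lemma~\ref{lem:local} has been violated
so far.

\item For $u\in L$ and $t\in L$ we store, for each variable of the atom,
the set of pairs of states of the NFA for $L$ that are linked by the part
of the word produced so far. At the end we compose these relations in the
order given by the atom, and look for a pair leading from an initial to a
final state.

\item For $|t|\leq|t'|$, each step adds to a counter its contribution to
$|t'|-|t|$. For $t\leq t'$ and $t\neq t'$, it adds its contribution to
$t'-t$. The atom is read from the sign of the counter.

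\item For $\mis(t,t')$ we use a pointer into each term. (If a term has no
variable, the atom is read as false.) A \emph{pointer} into
$t=v_{i_1}\cdots v_{i_k}$ consists of an index $r\leq k$, chosen freely
at the start, and a register, initially empty. At most once, at a step
$e$ of its choice, it selects a letter of $o_{i_r}(e)$ and stores it in
the register. It counts all letters of
$o_{i_1}(e)\cdots o_{i_{r-1}}(e)$ at every step $e$, and in addition the
letters output by component $i_r$ up to and including the selected one.
So its total count is the position in $t$ of the selected letter, and any
position can be selected. One counter receives the count for $t$ minus
the count for $t'$. The atom is read as true if this counter is zero and
the two registers hold different letters.
\end{enumerate}
An edge of $G$ is thus a step of $S$ together with the memory before the
step and the selections made during it. A walk of $G$ is \emph{accepting}
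if it starts with the memory initialised, projects to a complete walk of
$S$, and makes $\C$ true under the values read.

\begin{lemma}\label{lem:graph}
$A\models\varphi$ iff $G$ has an accepting walk. Whether a walk is
accepting depends only on its endpoints and on the signs of its counters.
\end{lemma}

\begin{proof}
The second claim holds by construction. On a complete walk every atom is
read correctly, except that a true mismatch may be read as false. Since
mismatches occur positively, the paths described by an accepting walk
satisfy $\C$. Conversely, take the complete walk of a tuple satisfying
$\C$, and let the pointers of each true mismatch select a position
witnessing it. All atoms are then read correctly, so the walk is
accepting.\qed
\end{proof}

The vertices and edges of $G$ are encoded on
$\poly(|\varphi|)\cdot\log|A|$ bits. This much space suffices to follow
an edge and to decide acceptance from the endpoints and signs. Moreover
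$d\leq|\varphi|$, and each coordinate of the weight of an edge is a
signed sum of at most $|\varphi|$ output integers, output lengths or
offsets, so its absolute value is at most $|\varphi|W$.

\paragraph{Short walks}
The next lemma is the heart of the proof. The constant in its exponent is
absolute.

\begin{lemma}\label{lem:short}
Let $K\geq2$, and consider a directed multigraph with at most $K$
vertices and edge weights in $\{-K,\dots,K\}^d$. Every walk can be
replaced by a walk of length $K^{O(d^2)}$ with the same endpoints, whose
weight has the same sign ($-$, $0$ or $+$) in every coordinate.
\end{lemma}

\begin{proof}
Let $\rho$ be a shortest walk with the given endpoints and signs, and let
$z$ be its weight. By negating coordinates we may assume $z\geq0$. We use
the maximum norm and take floors coordinatewise.

A walk with at least $(K+1)^2$ positions has $K+1$ disjoint blocks of
$K+1$ consecutive positions, and one of these blocks contains no first
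visit to a vertex. That block repeats a vertex, so we can cut out a cycle
(a non-empty closed walk) of length at most $K$ without changing the set
of visited vertices. Repeating this splits $\rho$ into a walk $\rho_0$ of
length less than $(K+1)^2$ and a collection of cycles of length at most
$K$. Each cycle is based at a vertex of $\rho_0$, so any subcollection
can be inserted back into $\rho_0$. If there is no cycle we are done.

Let $z_0$ be the weight of $\rho_0$, let $c_1,\dots,c_r$ be the distinct
weights of the cycles, and let $\mu_k$ be the number of cycles of weight
$c_k$. Then
\[
z=z_0+\sum_{k}\mu_kc_k,\qquad \|z_0\|\leq K(K+1)^2,\qquad
\|c_k\|\leq K^2,\qquad r\leq(2K^2+1)^d .
\]
Put $m=\max_k\mu_k$. The length of $\rho$ is less than $(K+1)^2+Krm$, so
it suffices to prove $m\leq K^{O(d^2)}$. For $0\leq h<m$ let
\[
y_h=\sum_k\floor{h\mu_k/m}\,c_k .
\]
Without the floors this sum would be $(h/m)(z-z_0)$. Hence the integer
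vector $y_h-\floor{hz/m}$ has norm at most
$R=rK^2+\|z_0\|+1=K^{O(d)}$. We claim that these $m$ vectors are
distinct, which gives $m\leq(2R+1)^d=K^{O(d^2)}$.

Suppose that $h<h'<m$ give the same vector. For each $k$, discard
$\floor{h'\mu_k/m}-\floor{h\mu_k/m}$ of the $\mu_k$ cycles of weight
$c_k$, and insert all remaining cycles into $\rho_0$. The resulting walk
is shorter than $\rho$, because $h'-h$ cycles are discarded for any $k$
with $\mu_k=m$. Its weight is
\[
z-(y_{h'}-y_h)\;=\;z-\floor{h'z/m}+\floor{hz/m}.
\]
This is zero wherever $z$ is zero and, as $h'<m$, positive wherever $z$
is positive. This contradicts the choice of $\rho$.\qed
\end{proof}

\begin{proposition}\label{prop:space}
There is a bound $s=\poly(|\varphi|)\cdot(\log|A|+\log W)$ such that
$A\models\varphi$ iff $G$ has an accepting walk of length at most $2^s$.
Model checking is possible in non-deterministic space
$\poly(|\varphi|)\cdot(\log|A|+\log W)$.
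\end{proposition}

\begin{proof}
Lemma~\ref{lem:short} applies to $G$ with
$\log K=\poly(|\varphi|)\cdot\log|A|+\log W$, and by
Lemma~\ref{lem:graph} it turns an accepting walk into an accepting walk.
This gives $s$. The algorithm guesses a walk of length at most $2^s$ edge
by edge. It stores the first vertex, the current vertex, the length so
far, and $d$ counters of absolute value at most $2^s|\varphi|W$.\qed
\end{proof}

\section{The logics for finite automata and transducers}

\begin{theorem}\label{thm:trans}
Model checking is \PSpace-complete for $\PLnfa$ and for $\PLtrans$. For a
fixed formula it is \NL-complete.
\end{theorem}

\begin{proof}
Here $W\leq|A|$, so the upper bounds follow from
Proposition~\ref{prop:space} and Savitch's theorem.

For the lower bounds, let all outputs be neutral. The automaton with one
state and a loop on every letter satisfies
$\exists\pi\colon p\xrightarrow{u\mid v}q,\ \bigwedge_i u\in L_i$ iff the
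languages $L_i$ have a common word, which is \PSpace-hard to
decide~\cite{Koz77}. The fixed formula
$\exists\pi\colon p\xrightarrow{u\mid v}q,\ \init(p)\wedge\final(q)$
expresses reachability in a directed graph, which is \NL-hard.\qed
\end{proof}

\section{The logics for sum-automata}

\begin{theorem}\label{thm:sum}
Model checking is \PSpace-complete for $\PLsum$ and for $\PLneq$. For a
fixed formula it is
\begin{enumerate}
\item \NL-complete for both logics, with outputs in unary;
\item \NP-complete for $\PLsum$, with outputs in binary;
\item \NL-complete, hence in \PTime, for $\PLneq$, with outputs in binary.
\end{enumerate}
\end{theorem}

\begin{proof}
The \PSpace{} and \NL{} lower bounds are those of
Theorem~\ref{thm:trans}. Proposition~\ref{prop:space} gives membership in
\PSpace{} because $\log W\leq|A|$, and gives item~1 because $W\leq|A|$ in
that case. Now fix $\varphi$ and let outputs be in binary. Then $G$ has
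polynomial size, $d$ is constant, and $s$ is polynomial in $|A|$.

\emph{Item 2.} Guess the endpoints $x,y$ of an accepting walk of length
at most $2^s$, and the number of times it uses each edge, in binary. By
Euler's criterion, such numbers come from a walk from $x$ to $y$ iff
every used edge is reachable from $x$ through used edges, and at each
vertex $w$ departures minus arrivals equals $[w=x]-[w=y]$. We check this,
compute the counters from the numbers, and test acceptance, all in
polynomial time.

For hardness we reduce from \textsc{Partition}. Given integers
$w_1,\dots,w_k$, take states $0,\dots,k$, with $0$ initial and $k$ final.
Join $j-1$ to $j$ by two differently labelled transitions with outputs
$w_j$ and $-w_j$. Some signed sum of the $w_j$ vanishes iff this
automaton satisfies
$\exists\pi\colon p\xrightarrow{u\mid v}q,\
\init(p)\wedge\final(q)\wedge v\leq0\wedge0\leq v$.

\emph{Item 3.} Guess a modulus $M\geq2$ with $O(\log|A|)$ bits. Then
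guess a walk of $G$, keeping the counters modulo $M$, and read $t\neq t'$
as true when its residue is not zero. The residue of an output is
computed by one scan of its digits, so logarithmic space suffices. The
algorithm is sound because a non-zero residue comes from a non-zero
counter, and the atoms $t\neq t'$ occur positively.

Conversely, suppose $A\models\varphi$ and take an accepting walk of
length at most $2^s$. The product of its non-zero counters has absolute
value less than $2^b$, with $b$ polynomial in $|A|$, so it has fewer than
$b$ prime divisors. Some prime $M$ among the first $b$ therefore divides
none of these counters. By Chebyshev's estimate the $b$th prime is
$O(b^2)$, so $M$ has $O(\log|A|)$ bits. With this modulus all atoms are
read correctly and the algorithm accepts.\qed
\end{proof}

\begin{corollary}
For fixed $k$, deciding whether a sum-automaton with outputs in binary
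has at most $k$ values on every input is in \NL.
\end{corollary}

\begin{proof}
The negation asks for $k+1$ paths from initial to final states with one
input and pairwise different outputs. This is a fixed formula of
$\PLneq$, and \NL{} is closed under complement.\qed
\end{proof}

\section{Extensions}\label{sec:ext}

The graph $S$ also yields the generic decidability result
\cite[Theorem~1]{FMR18}, for any monoid and any output predicates on
terms. Its hypothesis is an \emph{effective good class} of acceptors of
tuples. Such a class is effectively closed under union and intersection
and has decidable emptiness. For every automaton $B$ over the monoid, it
effectively provides acceptors for the following sets of $n$-tuples of
paths of $B$:
\begin{enumerate}
\item[(a)] any set that a finite automaton recognises when reading the
$n$ paths in parallel;
\item[(b)] the set of tuples whose outputs satisfy a given output atom;
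\item[(c)] the complement of a set as in (b).
\end{enumerate}

\begin{proposition}
Given an effective good class, model checking is decidable for formulas
with distinct $v_i$. Condition (c) can be dropped if output atoms occur
only positively.
\end{proposition}

\begin{proof}
Let $B$ have states $(\Delta\cup Q)\times\{0,1\}$, and label all its
transitions by one fixed letter. From $(x,b)$ it may move to $(x,0)$ with
neutral output. If $x\in\Delta$, it may also move to $(y,1)$ with output
$\gamma(x)$, where $y$ is the target of $x$ or a transition leaving that
target. Marking each component by whether it has just been active turns a
complete walk of $S$ into $n$ paths of $B$ of equal length, with outputs
$v_1,\dots,v_n$.

Try every assignment of truth values to the output atoms. By items 1--3
of the construction of $G$, a finite automaton recognises the marked
complete walks that satisfy $\C$ under this assignment. Intersect the
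acceptor given by (a) with those given by (b) for the atoms assigned
true, and by (c) for the atoms assigned false. Then $A\models\varphi$ iff
one of these intersections is non-empty. If output atoms occur only
positively, those assigned false need no check.\qed
\end{proof}

The requirement that the $v_i$ be distinct is not written in
\cite[Theorem~1]{FMR18}, but it is necessary. Without output predicates,
finite automata form an effective good class, while a repeated output
variable already lets a formula on transducers encode Post's
correspondence problem \cite[Theorem~4]{FMR18}.

\end{document}
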